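\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of gradient self-improvement]{A short proof of gradient
self-improvement for mixed local and nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

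\begin{abstract}
We give a short, self-contained proof of Nakamura's higher integrability theorem
for mixed local and nonlocal parabolic equations with $p$-growth, including its
quantitative estimates, for all $p>2d/(d+2)$ and $s\in(0,1)$. On each cylinder,
the nonlocal term is the divergence of a field whose norm carries a positive
power of the radius. On a stopping cylinder, that radius is at most a negative
power of the level. These two facts replace all tail estimates and maximal
operators. The reverse H\"older inequality follows from one energy identity,
in the same way for degenerate and singular equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Informal summary of results}
This paper concerns weak solutions of
\begin{equation}\label{e.main}
\partial_tu-\nabla\cdot\mathbf a(x,t,u,\nabla u)+\mathcal L_{s,p}u
=-\nabla\cdot\bigl(|F|^{p-2}F\bigr)
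\quad\text{in }\Omega_T:=\Omega\times(0,T).
\end{equation}
Here $\Omega\subseteq\R^d$ is bounded and open, $d\geq2$, $0<T<\infty$, and
\[
\mathcal L_{s,p}u(x,t):=2\,\mathrm{p.v.}\int_{\R^d}K(x,y,t)
|u(x,t)-u(y,t)|^{p-2}\bigl(u(x,t)-u(y,t)\bigr)\dd y
\]
is an operator of fractional $p$-Laplace type with a measurable kernel. The
question is whether $\nabla u$ is integrable to a power above $p$ when $F$ is.

For local equations, results of this kind originate with Gehring~\cite{Geh73}
and Meyers and Elcrat~\cite{ME75}. Parabolic systems were treated by Giaquinta
and Struwe~\cite{GS82} for $p=2$, and by Kinnunen and Lewis~\cite{KL00} for
$p>2d/(d+2)$. H\"ast\"o and Ok~\cite{HO21} handle the degenerate and singular
ranges together, under Orlicz growth. For mixed elliptic problems, De~Filippis
and Mingione~\cite{DM24} obtained gradient regularity by viewing the nonlocal
operator as a perturbation, and Byun, Kumar and Lee~\cite[Section~3]{BKL} proved
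self-improvement by decomposing the tail over annuli. The theorem
for~\eqref{e.main} is due to Nakamura~\cite{Nak26}. Our contribution is a
simpler proof of it. We use only textbook analysis; in particular, we assume
neither Gehring's lemma nor the theorem of Kinnunen and Lewis.

\subsection{Hypotheses and statement of the main result}
Fix $p>2d/(d+2)$, $s\in(0,1)$, $0<\nu\leq L$ and $\Lambda\geq1$, and write
$\data:=(d,s,p,\nu,L,\Lambda)$. The hypotheses are those of~\cite{Nak26}.
\begin{enumerate}
\item[(A1)] $\mathbf a:\Omega_T\times\R\times\R^d\to\R^d$ is a Carath\'eodory map.
\item[(A2)] $\mathbf a(x,t,u,\xi)\cdot\xi\geq\nu|\xi|^p$ and
$|\mathbf a(x,t,u,\xi)|\leq L|\xi|^{p-1}$ for a.e.\ $(x,t)$ and all $(u,\xi)$.
\item[(A3)] $K:\R^d\times\R^d\times(0,T)\to[0,\infty)$ is measurable and
symmetric in $(x,y)$.
\item[(A4)] $\Lambda^{-1}\leq|x-y|^{d+sp}K(x,y,t)\leq\Lambda$ almost everywhere.
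\end{enumerate}
The estimates involve the positive exponents
\[
N:=d+2,\qquad \theta:=\frac{(1-s)p}{p-1},\qquad
\gamma:=\min\Bigl\{2,\frac{p(d+2)-2d}{2}\Bigr\},
\]
and the nonlocal energy density
\[
\cE[u](x,t):=\int_{\R^d}\frac{|u(x,t)-u(y,t)|^p}{|x-y|^{d+sp}}\dd y .
\]
We write $z=(x,t)$, denote averages by $\fint$, and put
$Q_R:=B_R(x_0)\times(t_0-R^2,t_0+R^2)$.

\begin{theorem}[Gradient higher integrability]\label{t.main}
There are constants $\eps_0=\eps_0(d,p,\nu,L)\in(0,1)$ and $C=C(\data)\geq1$ with
the following property. Assume \textup{(A1)--(A4)}, let
$F\in L^{p(1+\sigma)}_{\mathrm{loc}}(\Omega_T;\R^d)$ with $\sigma>0$, and let $u$
be a weak solution of~\eqref{e.main} as in Definition~\ref{d.weak}. Put
\[
\eps_1:=
\begin{cases}
\min\bigl\{\eps_0,\frac\sigma2,\frac{\theta}{p(N-\theta)}\bigr\}
&\text{if }\theta<N,\\[1mm]
\min\bigl\{\eps_0,\frac\sigma2\bigr\}&\text{if }\theta\geq N.
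\end{cases}
\]
Then $\nabla u\in L^{p(1+\eps_1)}_{\mathrm{loc}}(\Omega_T;\R^d)$. Moreover, let
$0<\eps\leq\eps_1$, let $Q_R\subseteq\Omega_T$ with $0<R\leq1$, and set
\begin{equation}\label{e.AE}
A:=\fint_{Q_R}\bigl[|\nabla u|^p+(|F|^p+1)^{1+\sigma}\bigr]\dd z,
\qquad E:=\fint_{Q_R}\cE[u]\dd z .
\end{equation}
If $\theta<N$, then
\begin{equation}\label{e.est1}
\fint_{Q_{R/2}}|\nabla u|^{p(1+\eps)}\dd z
\leq CA^{1+\eps p/\gamma}+CE^{\frac{N}{N-\theta}} .
\end{equation}
If $\theta\geq N$, then for every $\delta\in(0,1]$,
\begin{equation}\label{e.est2}
\fint_{Q_{R/2}}|\nabla u|^{p(1+\eps)}\dd z
\leq C\delta^{-\eps p/\gamma}A^{1+\eps p/\gamma}
+C\delta E^{\frac{2(\eps p+\gamma)}{4+(2-p)(\theta-N)}} .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{t.main} contains \cite[Theorem~1.1]{Nak26}. There, $\eps_0$ may also
depend on $s$ and $\Lambda$, the constant $C$ may also depend on $\sigma$, and
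$R$ is restricted to $R\leq R_0(\data,\sigma)<1$.
\end{remark}

\subsection{An overview of the approach}
The argument of~\cite{Nak26} uses a Caccioppoli inequality with tails, a gluing
lemma, three parabolic Sobolev--Poincar\'e inequalities and a tail estimate. It
then sorts the stopping cylinders into three families, two of which are measured
by classical and fractional maximal operators. It separates $p<2$ from $p\geq2$,
and $\theta<N$ from $\theta\geq N$. We use three observations instead.

First, on a cylinder $Q$ of radius $r$, the term $\mathcal L_{s,p}u$ is the
divergence of a field $H$ with
$\int_Q|H|^{p/(p-1)}\lesssim r^\theta\int_Q\cE[u]$. Hence $u$ solves a local
equation in $Q$, and no tail appears. This is the dual form of the scaled
embedding of $W_0^{1,p}$ into $W^{s,p}$, which is used for mixed problems
in~\cite[Section~2]{DM24}.

Second, we rescale the local equation to the unit cylinder and subtract the
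time-dependent weighted mean of Giaquinta and Struwe~\cite{GS82}; see
\cite[Section~6]{Ngu} for its use under $p$-growth. Only the
Sobolev--Poincar\'e inequality on time slices is then needed. With a squared
cutoff, the same supremum in time occurs on both sides of the energy estimate
and can be divided out. This gives the reverse H\"older inequality without
iteration.

Third, a stopping cylinder of level $\lambda$ has radius at most
$(A/\lambda^2)^{1/N}$. This elementary bound is familiar from parabolic double
phase problems~\cite{KKM23}. Here it shows that the nonlocal contributions of
all the disjoint stopping cylinders add up to $O(\lambda^{-2\theta/N})$, which is
integrable at infinity against $\lambda^{\eps p-1}\dd\lambda$. The stopping time
scheme of~\cite{KL00,AM07} therefore needs no sorting of cylinders. It yields a
single estimate,~\eqref{e.master}, from which~\eqref{e.est1} and~\eqref{e.est2}
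follow by two choices of a parameter.

\subsection{Intrinsic geometry}
For $\lambda,r>0$ we use DiBenedetto's intrinsic cylinders~\cite{DiB93}
\[
Q_r^\lambda(z_0):=B_r(x_0)\times(t_0-\lambda^{2-p}r^2,\,t_0+\lambda^{2-p}r^2),
\qquad |Q_r^\lambda|=\lambda^{2-p}r^N|Q_1|,
\]
and we write $\kappa Q_r^\lambda(z_0):=Q_{\kappa r}^\lambda(z_0)$. For fixed
$\lambda$, these are the balls of the metric
$\max\{|x-y|,(\lambda^{p-2}|t-\tau|)^{1/2}\}$, for which Lebesgue measure is
doubling. So Lebesgue's differentiation theorem holds along them, and so does
Vitali's lemma: any family of them with bounded radii has a countable disjoint
subfamily whose fivefold dilates cover the union of the family
\cite[Theorems~1.2 and~1.8]{Hei01}.

\subsection{Outline of the paper}
Section~\ref{s.prelim} localizes the equation and records the energy identity.
Section~\ref{s.rh} proves the reverse H\"older inequality, and
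Section~\ref{s.proof} proves Theorem~\ref{t.main}.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation and an elementary tool}
Let $p':=p/(p-1)$, so that $\theta=(1-s)p'$. From now on, $C$ denotes a constant
that depends only on $d,p,\nu,L$, unless another dependence is displayed.

Fix $\zeta\in C_0^\infty(B_1)$ and $\chi\in C_0^\infty(-1,1)$ with values in
$[0,1]$, such that $\phi(x,t):=\zeta(x)\chi(t)$ equals $1$ on $Q_{1/2}$. Here
balls and cylinders are centered at the origin. Define the weighted mean
$\langle f\rangle:=\int\zeta^2f\dd x\big/\int\zeta^2\dd x$. If
$m,\ell\in(1,\infty)$ and $\frac1m-\frac1d<\frac1\ell$, then
\begin{equation}\label{e.SP}
\|f-\langle f\rangle\|_{L^\ell(B_1)}\leq C(d,m,\ell)\|\nabla f\|_{L^m(B_1)}
\qquad\text{for }f\in W^{1,m}(B_1).
\end{equation}
This follows from the usual Sobolev--Poincar\'e inequality, since the ordinary
mean $\bar f$ satisfies
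$|\langle f\rangle-\bar f|\leq C(d)\|f-\bar f\|_{L^1(B_1)}$.

\subsection{Weak formulation}
For functions $f,\psi$ on $\R^d$, put
\[
\cB_t(f,\psi):=\iint K(x,y,t)|f(x)-f(y)|^{p-2}\bigl(f(x)-f(y)\bigr)
\bigl(\psi(x)-\psi(y)\bigr)\dd x\dd y,
\]
where the integral is over $\R^d\times\R^d$.

\begin{definition}[Weak solution]\label{d.weak}
A measurable function $u:\R^d\times(0,T)\to\R$ is a \emph{weak solution}
of~\eqref{e.main} if $u\in C([0,T];L^2(\Omega))\cap L^p(0,T;W^{1,p}(\Omega))$,
\[
\int_0^T\!\!\int_{\R^d}\frac{|u(y,t)|^p}{(1+|y|)^{d+sp}}\dd y\dd t<\infty,
\]
and, for all $\varphi\in C_0^\infty(\Omega_T)$,
\begin{multline}\label{e.weak}
\int_{\Omega_T}\bigl(-u\,\partial_t\varphi
+\mathbf a(z,u,\nabla u)\cdot\nabla\varphi\bigr)\dd z
+\int_0^T\cB_t(u(t),\varphi(t))\dd t\\
=\int_{\Omega_T}|F|^{p-2}F\cdot\nabla\varphi\dd z .
\end{multline}
\end{definition}

In the rest of the paper, $u$ and $F$ are as in Theorem~\ref{t.main}. Note that
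$\cE[u]\in L^1_{\mathrm{loc}}(\Omega_T)$. Indeed, take a ball $B\Subset\Omega$
and $0<\rho<\operatorname{dist}(B,\partial\Omega)$. For $|h|<\rho$ we have
$\|u(\cdot+h,t)-u(\cdot,t)\|_{L^p(B)}\leq|h|\|\nabla u(t)\|_{L^p(\Omega)}$. For
$x\in B$ and $|x-y|\geq\rho$ we have $1+|y|\leq C(B,\rho)|x-y|$. Therefore
\[
\int_B\cE[u](x,t)\dd x\leq C(\data,B,\rho)\Bigl(\|u(t)\|_{W^{1,p}(\Omega)}^p
+\int_{\R^d}\frac{|u(y,t)|^p}{(1+|y|)^{d+sp}}\dd y\Bigr),
\]
and the right side is integrable in $t$.

\begin{lemma}[Localization]\label{l.local}
There is $C_*=C_*(d,s,p,\Lambda)$ with the following property. For every cylinder
$Q=B_r(x_0)\times I\Subset\Omega_T$ there is $G\in L^{p'}(Q;\R^d)$ such that
$\partial_tu=\nabla\cdot(\mathbf a(z,u,\nabla u)+G)$ in $\mathcal D'(Q)$ and
\begin{equation}\label{e.G}
\int_Q|G|^{p'}\dd z\leq2^{p'}\int_Q\bigl(|F|^p+C_*r^\theta\cE[u]\bigr)\dd z .
\end{equation}
\end{lemma}

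\begin{proof}
Let $B:=B_r(x_0)$ and $\psi\in C_0^\infty(B)$. The norm
$\|\psi(\cdot+h)-\psi\|_{L^p(\R^d)}$ is at most $|h|\|\nabla\psi\|_{L^p}$. By
Poincar\'e's inequality, it is also at most
$2\|\psi\|_{L^p}\leq4r\|\nabla\psi\|_{L^p}$. Thus
\begin{align*}
\iint\frac{|\psi(x)-\psi(y)|^p}{|x-y|^{d+sp}}\dd x\dd y
&\leq\|\nabla\psi\|_{L^p}^p\int_{\R^d}\frac{\min\{|h|,4r\}^p}{|h|^{d+sp}}\dd h\\
&=C(d,s,p)\,r^{(1-s)p}\|\nabla\psi\|_{L^p}^p .
\end{align*}
The integrand of $\cB_t(u(t),\psi)$ vanishes unless $x\in B$ or $y\in B$. Over
that set, the integral of $|u(x,t)-u(y,t)|^p|x-y|^{-d-sp}$ is at most
$2\int_B\cE[u](x,t)\dd x$. So (A4) and H\"older's inequality in $(x,y,t)$ give,
for a suitable $C_*$ and all $\varphi\in C_0^\infty(Q)$,
\[
\Bigl|\int_I\cB_t(u(t),\varphi(t))\dd t\Bigr|
\leq\Bigl(C_*r^\theta\int_Q\cE[u]\dd z\Bigr)^{1/p'}\|\nabla\varphi\|_{L^p(Q)} .
\]
The integral on the left is thus a bounded linear functional of
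$\nabla\varphi\in L^p(Q;\R^d)$. By the Hahn--Banach theorem and $L^p$ duality, it
equals $\int_QH\cdot\nabla\varphi\dd z$ for some $H$ with
$\int_Q|H|^{p'}\dd z\leq C_*r^\theta\int_Q\cE[u]\dd z$. By~\eqref{e.weak}, we can
take $G:=H-|F|^{p-2}F$.
\end{proof}

\subsection{Energy identity}
The weight in $\langle\,\cdot\,\rangle$ matches the cutoff $\phi^2$. As
in~\cite{GS82}, this makes the time derivative of the mean drop out.

\begin{lemma}[Energy identity]\label{l.energy}
Let $v\in C([-1,1];L^2(B_1))\cap L^p(-1,1;W^{1,p}(B_1))$ and
$V\in L^{p'}(Q_1;\R^d)$ satisfy $\partial_tv=\nabla\cdot V$ in $\mathcal D'(Q_1)$.
Set $w(t):=v(t)-\langle v(t)\rangle$. Then, for every $\tau\in[-1,1]$,
\begin{multline*}
\frac12\|(\phi w)(\tau)\|_{L^2(B_1)}^2
+\int_{-1}^\tau\!\int_{B_1}\phi^2\,V\cdot\nabla v\dd x\dd t\\
=\int_{-1}^\tau\!\int_{B_1}
\bigl(w^2\phi\,\partial_t\phi-2\phi w\,V\cdot\nabla\phi\bigr)\dd x\dd t .
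\end{multline*}
\end{lemma}

\begin{proof}
Let a subscript $h$ denote convolution in time with a smooth mollifier of small
width $h$. For $t$ near the support of $\chi$, the equation gives
\[
\int_{B_1}\partial_tv_h\,\psi\dd x=-\int_{B_1}V_h\cdot\nabla\psi\dd x
\]
for $\psi\in C_0^\infty(B_1)$, and by density for
$\psi\in W_0^{1,p}(B_1)\hookrightarrow L^2(B_1)$. Take $\psi=(\phi^2w_h)(t)$.
Then $\int\psi\dd x=0$, and $v_h-w_h$ depends only on $t$. So the left side equals
\[
\int_{B_1}\phi^2w_h\,\partial_tw_h\dd x
=\frac12\frac{\mathrm d}{\mathrm dt}\int_{B_1}\phi^2w_h^2\dd x
-\int_{B_1}w_h^2\,\phi\,\partial_t\phi\dd x .
\]
Integrate in $t$ up to $\tau$ and let $h\to0$. Locally in time, $w_h\to w$ in
$C(L^2)\cap L^p(W^{1,p})$ and $V_h\to V$ in $L^{p'}$, so every term converges.
\end{proof}

\section{Reverse H\"older inequality for the spatial gradient}\label{s.rh}

Fix $m=m(d,p)$ with $\max\{1,p-2\}<m<p$ such that
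\begin{equation}\label{e.m}
\frac1m-\frac1d<\min\Bigl\{\frac12,\frac1\ell\Bigr\},
\qquad\text{where $\ell>m$ is given by }\ \frac{p-m}2+\frac m\ell=1 .
\end{equation}
Every $m$ close enough to $p$ will do, because $\ell\to p$ as $m\to p$, and
$p>2d/(d+2)$ means exactly that $\frac1p-\frac1d<\frac12$.

\begin{lemma}[Reverse H\"older inequality]\label{l.rh}
If $Q=Q_r^\lambda(z_0)\Subset\Omega_T$ satisfies
\begin{equation}\label{e.intrinsic}
\fint_Q|\nabla u|^p\dd z\leq\lambda^p\leq\fint_{\frac12Q}|\nabla u|^p\dd z,
\end{equation}
then
\begin{equation}\label{e.rh}
\lambda^p\leq C\fint_Q
\bigl(\lambda^{p-m}|\nabla u|^m+|F|^p+C_*r^\theta\cE[u]\bigr)\dd z .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Rescaling.} Take $G$ from Lemma~\ref{l.local}. The map
$\Psi(x,t):=(x_0+rx,t_0+\lambda^{2-p}r^2t)$ sends $Q_1$ onto $Q$. Set
\[
v:=\frac{u\circ\Psi}{\lambda r},\qquad
\widetilde G:=\frac{G\circ\Psi}{\lambda^{p-1}},\qquad
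V:=\frac{\mathbf a(\cdot,u,\nabla u)\circ\Psi}{\lambda^{p-1}}+\widetilde G .
\]
Then $\nabla v=\lambda^{-1}(\nabla u)\circ\Psi$ and $\partial_tv=\nabla\cdot V$ in
$Q_1$. By (A2) and Young's inequality,
\begin{equation}\label{e.V}
|V|\leq L|\nabla v|^{p-1}+|\widetilde G|,\qquad
V\cdot\nabla v\geq\frac\nu2|\nabla v|^p-C|\widetilde G|^{p'} .
\end{equation}
Condition~\eqref{e.intrinsic} becomes
\begin{equation}\label{e.unit}
\int_{Q_1}|\nabla v|^p\dd z\leq|Q_1|,\qquad
\int_{Q_{1/2}}|\nabla v|^p\dd z\geq|Q_{1/2}| .
\end{equation}
Put $X:=\|\nabla v\|_{L^m(Q_1)}$ and $Y:=\int_{Q_1}|\widetilde G|^{p'}\dd z$, so that
\[
X^m+Y=\frac{|Q_1|}{\lambda^p}\fint_Q
\bigl(\lambda^{p-m}|\nabla u|^m+|G|^{p'}\bigr)\dd z .
\]
By~\eqref{e.G}, it suffices to prove $1\leq C(X^m+Y)$. We may therefore assume
$Y\leq1$. Then $\|V\|_{L^{p'}(Q_1)}\leq C$ by~\eqref{e.V} and~\eqref{e.unit}.

\smallskip
\emph{Step 2: The energy estimate.} Let $w$ be as in Lemma~\ref{l.energy}, and let
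$S:=\max_t\|(\phi w)(t)\|_{L^2(B_1)}<\infty$. Apply that lemma at a time where the
maximum is attained, and at $\tau=1$. With~\eqref{e.V} and the lower bound
in~\eqref{e.unit}, this gives
\begin{equation}\label{e.cacc}
1+S^2\leq C\Bigl(Y+\int_{Q_1}\phi w^2\dd z+\|\phi w\|_{L^p(Q_1)}\Bigr).
\end{equation}
By~\eqref{e.m}, inequality~\eqref{e.SP} bounds both $\|w(t)\|_{L^2(B_1)}$ and
$\|w(t)\|_{L^\ell(B_1)}$ by $C\|\nabla v(t)\|_{L^m(B_1)}$. So H\"older's inequality
on each time slice yields
\begin{align*}
\int_{Q_1}\phi w^2\dd z
&\leq S\int_{-1}^1\|w(t)\|_{L^2(B_1)}\dd t\leq CSX,\\
\int_{Q_1}|\phi w|^p\dd z
&\leq S^{p-m}\int_{-1}^1\|w(t)\|_{L^\ell(B_1)}^m\dd t\leq CS^{p-m}X^m .
\end{align*}
Insert these bounds in~\eqref{e.cacc} and divide by $1+S^2$. Since $1$, $S$ and
$S^{1-m/p}$ are all at most $1+S^2$, we obtain
\[
1\leq C\bigl(Y+X+X^{m/p}\bigr).
\]
One of the three terms in parentheses is at least $1/(3C)$. In each case,
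$1\leq C(X^m+Y)$ with a larger constant.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

\subsection{Setup and preliminary observations}
Fix $Q_R\subseteq\Omega_T$ with $R\leq1$, and write $g:=|\nabla u|$. We may assume
that the numbers $A\geq1$ and $E$ in~\eqref{e.AE} are finite. They are finite
whenever $Q_R\Subset\Omega_T$, so the qualitative assertion of the theorem follows
from~\eqref{e.est1} and~\eqref{e.est2}.

If a cylinder $Q_r^\lambda(z)\subseteq Q_R$ satisfies
$\fint_{Q_r^\lambda(z)}g^p\geq\lambda^p$, then
$\lambda^p|Q_r^\lambda|\leq A|Q_R|$. In other words,
\begin{equation}\label{e.radius}
r\leq R\,(A/\lambda^2)^{1/N}.
\end{equation}
Let $\lambda_0\geq A^{1/\gamma}$ be a parameter, to be chosen at the end. For
$j\geq1$, define concentric cylinders and levels by
\[
U_j:=Q_{(1-2^{-j})R},\qquad \lambda_j:=2^{(j+5)N/\gamma}\lambda_0\geq1 .
\]

\subsection{Stopping time argument}
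Fix $j\geq1$ and $\lambda\geq\lambda_j$, and let
\[
\rho:=2^{-j-1}R\min\{1,\lambda^{(p-2)/2}\}=2^{-j-1}R\,\lambda^{(\gamma-2)/N}.
\]
For $z\in U_j$ we have
$Q_\rho^\lambda(z)\subseteq Q_{2^{-j-1}R}(z)\subseteq U_{j+1}$. For almost every
$z\in U_j\cap\{g>\lambda\}$, the average of $g^p$ over $Q_r^\lambda(z)$ exceeds
$\lambda^p$ when $r$ is small. By continuity, there is a largest $r_z\in(0,\rho]$
for which this average is at least $\lambda^p$. By~\eqref{e.radius},
\[
r_z/\rho\leq2^{j+1}(A/\lambda^\gamma)^{1/N}\leq1/16 .
\]
So, by maximality, the averages at the radii $2r_z$ and $10r_z$ are below
$\lambda^p$.

Vitali's lemma provides countably many disjoint cylinders
$P_i=Q^\lambda_{2r_{z_i}}(z_i)\Subset U_{j+1}$ such that the $5P_i$ cover almost
all of $U_j\cap\{g>\lambda\}$. Each $P_i$ satisfies~\eqref{e.intrinsic}, and
\begin{equation}\label{e.cover}
\int_{U_j\cap\{g>\lambda\}}g^p\dd z
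\leq\sum_i\int_{5P_i}g^p\dd z\leq5^N\sum_i\lambda^p|P_i| .
\end{equation}

\subsection{Estimate on super-level sets}
Apply~\eqref{e.rh} to $P_i$. Let $\eta\in(0,1)$. The values $g\leq\eta\lambda$ in
the first term and $|F|\leq\eta\lambda$ in the second contribute at most
$C(\eta^m+\eta^p)\lambda^p$. We fix $\eta=\eta(d,p,\nu,L)$ so that this is at most
$\lambda^p/2$, and absorb it. In the third term we use~\eqref{e.radius}, $R\leq1$
and $2^\theta\leq2^{p'}$. The result is
\[
\lambda^p|P_i|\leq C\int_{P_i}\Bigl(\lambda^{p-m}g^m\indc_{\{g>\eta\lambda\}}
+|F|^p\indc_{\{|F|>\eta\lambda\}}+C_*(A/\lambda^2)^{\theta/N}\cE[u]\Bigr)\dd z .
\]
Sum over the disjoint $P_i$ and use~\eqref{e.cover}. For all
$\lambda\geq\lambda_j$, we get
\begin{multline}\label{e.level}
\int_{U_j\cap\{g>\lambda\}}g^p\dd z
\leq C\lambda^{p-m}\int_{U_{j+1}\cap\{g>\eta\lambda\}}g^m\dd z\\
+C\int_{Q_R\cap\{|F|>\eta\lambda\}}|F|^p\dd z
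+CC_*|Q_R|\,E\,(A/\lambda^2)^{\theta/N}.
\end{multline}

\subsection{Proof of the gradient estimate}
\emph{Step 1: Integration over the levels.} Let $0<\eps\leq\eps_1$ and
$\alpha:=\eps p$. We will choose $\eps_0\leq\gamma/(pN)$. Then
\begin{equation}\label{e.alpha}
\alpha\leq\frac\gamma N\leq\frac12\qquad\text{and}\qquad
\alpha\leq\frac{3\theta}{2N}.
\end{equation}
The second bound follows from the first if $\theta\geq N/3$, and from
$\alpha\leq\theta/(N-\theta)$ otherwise. For $k>0$, put $g_k:=\min\{g,k\}$ and
\[
\Phi_j:=\frac1{|Q_R|}\int_{U_j}g^pg_k^\alpha\dd z\leq k^\alpha A,
\qquad
M:=\lambda_0^\alpha\Bigl(A+C_*E\,(A/\lambda_0^2)^{\theta/N}\Bigr).
\]
Multiply~\eqref{e.level} by $\alpha\lambda^{\alpha-1}$ and integrate over the
interval $J:=\{\lambda:\lambda_j<\lambda<k\}$, which may be empty. After Fubini's
theorem, the four integrals in $\lambda$ satisfy
\begin{align*}
\alpha\int_J\lambda^{\alpha-1}\indc_{\{g>\lambda\}}\dd\lambda
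&\geq g_k^\alpha-\lambda_j^\alpha\geq g_k^\alpha-2^{j+5}\lambda_0^\alpha,\\
\alpha\int_J\lambda^{\alpha+p-m-1}\indc_{\{g>\eta\lambda\}}\dd\lambda
&\leq\frac{\alpha}{p-m}\Bigl(\frac{g_k}\eta\Bigr)^{\alpha+p-m}
\leq C\alpha\,g^{p-m}g_k^\alpha,\\
\alpha\int_J\lambda^{\alpha-1}\indc_{\{|F|>\eta\lambda\}}\dd\lambda
&\leq C|F|^\alpha,\\
\alpha\int_J\lambda^{\alpha-1-2\theta/N}\dd\lambda
&\leq3\lambda_0^{\alpha-2\theta/N},
\end{align*}
where we used~\eqref{e.alpha}. Also $\fint_{Q_R}|F|^{p+\alpha}\dd z\leq A$, because
$\eps\leq\sigma$. Hence
\[
\Phi_j\leq C_1\alpha\,\Phi_{j+1}+C2^jM\qquad\text{for all }j\geq1,
\]
with $C_1=C_1(d,p,\nu,L)$. Now fix $\eps_0:=p^{-1}\min\{\gamma/N,1/(4C_1)\}$, so
that $C_1\alpha\leq1/4$. Since the sequence $(\Phi_j)$ is bounded, iteration gives
\[
\Phi_1\leq CM\sum_{j\geq1}4^{1-j}2^j=4CM .
\]
Recall that $U_1=Q_{R/2}$, and let $k\to\infty$. We conclude that, for every
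$\lambda_0\geq A^{1/\gamma}$,
\begin{equation}\label{e.master}
\fint_{Q_{R/2}}|\nabla u|^{p(1+\eps)}\dd z
\leq C(\data)\,\lambda_0^\alpha\Bigl(A+E\,(A/\lambda_0^2)^{\theta/N}\Bigr).
\end{equation}

\smallskip
\emph{Step 2: The choice of $\lambda_0$.} If $\theta<N$, take
$\lambda_0:=A^{1/\gamma}\geq1$. Then $\lambda_0^\alpha A=A^{1+\alpha/\gamma}$, and
$\lambda_0^{\alpha-2\theta/N}\leq1$ by~\eqref{e.alpha}. Young's inequality gives
\[
EA^{\theta/N}\leq E^{\frac N{N-\theta}}+A
\leq E^{\frac N{N-\theta}}+A^{1+\alpha/\gamma}.
\]
So~\eqref{e.master} implies~\eqref{e.est1}.

If $\theta\geq N$, then $p'>\theta\geq4$. Thus $p<2$ and $\gamma=2-N(2-p)/2$. Take
\[
\beta:=2+\frac{(2-p)(\theta-N)}2,\qquad
\lambda_0:=\max\bigl\{(A/\delta)^{1/\gamma},E^{1/\beta}\bigr\}.
\]
Since $E\leq\lambda_0^\beta$, $A\leq\delta\lambda_0^\gamma\leq\lambda_0^\gamma$ and
$\theta/N\geq1$, we have
\[
EA^{\theta/N-1}\leq\lambda_0^{\beta+\gamma(\theta/N-1)}=\lambda_0^{2\theta/N}.
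\]
So the right side of~\eqref{e.master} is at most $2C(\data)\lambda_0^\alpha A$. If
$\lambda_0=(A/\delta)^{1/\gamma}$, then
$\lambda_0^\alpha A=\delta^{-\alpha/\gamma}A^{1+\alpha/\gamma}$. Otherwise,
$\lambda_0^\alpha A\leq\delta\lambda_0^{\alpha+\gamma}
=\delta E^{(\alpha+\gamma)/\beta}$. These are the two terms in~\eqref{e.est2}, and
Theorem~\ref{t.main} is proved.\qed

\end{document}
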